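\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\us}{\underline\sigma}
\newcommand{\bn}{{\bf n}}
\newcommand{\bc}{{\bf c}}
\allowdisplaybreaks
\begin{document}

\title{\bf All bifurcation points of a free boundary problem modeling vascular tumors with a necrotic core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three-dimensional free boundary problem for a vascular tumor with a necrotic core, in which nutrient enters at a rate $\beta$ and living cells proliferate at a rate $\mu$. Song, Hu and Wang proved that symmetry-breaking stationary solutions bifurcate at values $\mu_n$ for all sufficiently large even $n$. We prove that $0<\mu_2<\mu_3<\cdots$, that every $\mu_n$ with $n\ge2$ is a bifurcation point, and that there is no other. For every even $n$ the axisymmetric branch is transcritical, and at $\mu_2$ it contains all nearby nonradial solutions up to rigid motions. For odd $n$ the axisymmetric branch consists of tumors moving with constant velocity. For all but countably many core radii this velocity is nonzero for every odd $n$, so that a stationary branch tangent to $Y_{n,0}$ exists if and only if $n$ is even. The results also cover the Dirichlet condition and dissolution of the core.

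\noindent{MR Subject Classification:} 35R35, 35B32, 35Q92
\end{abstract}

\section{Introduction}

When a solid tumor outgrows its nutrient supply, the cells at its center die, and a living shell is left around a necrotic core. We consider a model of this situation that goes back to Greenspan \cite{Gr} and Byrne and Chaplain \cite{BC}, with the vascular boundary condition of Friedman and Lam \cite{FL}. Let $\Omega\subset\mathbb R^3$ be the tumor and $D\Subset\Omega$ its core. The nutrient concentration $\sigma$ and the pressure $p$ are $C^1$ in $\overline\Omega$ and satisfy
\begin{align}
&\Delta\sigma=\sigma I_{\Omega\setminus D}\quad\text{in }\Omega,\qquad \sigma=\us\quad\text{in }D,\label{m1}\\
&-\Delta p=\mu G,\qquad G=(\sigma-\tilde\sigma)I_{\Omega\setminus D}-\nu I_D\quad\text{in }\Omega,\label{m2}\\
&\partial_\bn\sigma+\beta(\sigma-1)=0,\qquad p=\kappa\quad\text{on }\partial\Omega,\label{m3}\\
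&-\partial_\bn p=\bc\cdot\bn\quad\text{on }\partial\Omega.\label{m4}
\end{align}
Here $I_E$ is the indicator function of $E$, $\bn$ is the outward normal, and $\kappa$ is the mean curvature. The constants $\us$ and $\tilde\sigma$ are the thresholds for survival and proliferation, and $\mu>0$ is the proliferation rate. Dead cells dissolve at the rate $\mu\nu\ge0$. We keep $\nu$ fixed, so varying $\mu$ is equivalent to varying the surface tension. We allow $0<\beta\le\infty$, where $\beta=\infty$ means $\sigma=1$ on $\partial\Omega$. By Darcy's law the boundary moves with normal velocity $-\partial_\bn p$. Thus a solution of \eqref{m1}--\eqref{m4} is a tumor of fixed shape with constant velocity $\bc\in\mathbb R^3$. It is \emph{stationary} if $\bc=0$.

For tumors without a core and with $\beta=\infty$, symmetry-breaking solutions were found by Friedman and Reitich \cite{FR} in the plane and by Fontelos and Friedman \cite{FF} in space. Friedman and Hu \cite{FH} showed that the first bifurcation in space is transcritical, and Zhao and Shi \cite{ZS} showed that all planar ones are pitchforks. Pan and Xing \cite{PX} used isotropy subgroups to obtain non-axisymmetric branches for all modes $n\ge2$. For $\beta<\infty$, Huang, Zhang and Hu \cite{HZH} treated all even $n\ge2$. Traveling waves in a strip, for a related model without surface tension, were constructed in \cite{FHLZ}.

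Less is known in the necrotic case. Hao et al.\ \cite{Hao} studied the planar Dirichlet problem with the help of numerical computation. Wu \cite{Wu} treated large modes for multilayered tumors, and Lu et al.\ \cite{Lu} treated a planar model with a prescribed core. Cui \cite{Cui} proved for $\beta=\infty$, by the Nash--Moser theorem, that the core depends smoothly on the tumor. The closest work is that of Song, Hu and Wang \cite{SHW}, who studied \eqref{m1}--\eqref{m4} with $\bc=0$, $\nu=0$ and $\beta<\infty$. Their Theorem 5.1 gives a non-explicit integer $n^{**}$ such that, for every even $n\ge n^{**}$, stationary solutions with
\begin{equation}\label{zonal}
\partial\Omega:\ r=R+\ep Y_{n,0}+O(\ep^2)
\end{equation}
bifurcate at $\mu=\mu_n$ from the radial solution with radii $\rho<R$.

We prove the following for all $0<\rho<R$, $0<\beta\le\infty$ and $\nu\ge0$.
\begin{itemize}
\item One has $0<\mu_2<\mu_3<\cdots$, and the bifurcation points of stationary solutions are exactly these numbers. In particular \eqref{zonal} holds for every even $n\ge2$ (Theorem \ref{T1}).
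\item Each of these even branches is transcritical. Up to rigid motions, the branch $n=2$ contains every nonradial solution near the first bifurcation point (Theorems \ref{T2} and \ref{T3}).
\item For odd $n$ there is again a branch of the form \eqref{zonal}, but its velocity is $c_n\ep^3+O(\ep^5)$. Given $R,\beta,\nu$, all $c_n$ are nonzero except for countably many $\rho$. So the parity condition in \eqref{zonal} cannot be removed (Theorem \ref{T4}).
\end{itemize}
The coefficient $c_n$ does vanish for some parameters. We do not decide whether the odd branch then moves at a higher order.

There are three difficulties. First, we need derivatives of third order with respect to the domain, and the inner boundary appears to lose derivatives. We avoid this loss by working with $\nabla\sigma$. Second, when $\nu=0$ the growth rate $G$ is not monotone in $\sigma$, and the Bessel function formulas of \cite{SHW} do not show the order of the $\mu_n$. We write $1/\mu_n$ as an integral against the inward flux of cells, and prove by Riccati inequalities that the integrand decreases in $n$. Third, symmetry alone suggests that even modes are transcritical \cite{Bu,GSS} and that polar shapes drift \cite{FSSW,Kr}, but it does not show that the relevant coefficients are nonzero. We estimate the quadratic coefficient in level surface coordinates, and compute the cubic one for thin living shells.

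Section 2 collects preliminary facts. Section 3 treats the radial solution and Section 4 the linearized problem. Section 5 constructs the branches. Sections 6 and 7 deal with even and odd modes.

\section{Preliminaries}

Let $\Sigma$ be the unit sphere, $\omega\in\Sigma$ and $z=\omega_3$. Applied to functions on $\Sigma$, $\nabla$ and $\Delta_\omega$ are the spherical gradient and Laplacian. Let $\HH_n$ be the space of real spherical harmonics of degree $n$, and put
\[
\mathcal P_m=\bigoplus_{k\le m}\HH_k,\qquad N_n=n(n+1),\qquad E_n=N_n-2,\qquad A_n=\tfrac12nE_n .
\]
The Legendre polynomial $P_n=P_n(z)$ is a positive multiple of $Y_{n,0}$. For $Z_i\in\HH_{k_i}$, integration by parts gives
\begin{equation}\label{triple}
\int_\Sigma Z_3\,\nabla Z_1\cdot\nabla Z_2=\tfrac12(N_{k_1}+N_{k_2}-N_{k_3})\int_\Sigma Z_1Z_2Z_3 .
\end{equation}
We use two classical facts. First, $\int_\Sigma P_jP_kP_l>0$ if $j+k+l$ is even and $|j-k|\le l\le j+k$ \cite[\S34.3]{NIST}. Second, $\HH_j\otimes\HH_k\cong\bigoplus_{l=|j-k|}^{j+k}\HH_l$ as representations of $SO(3)$. Hence an equivariant $i$-linear map from $\mathcal P_m$ to functions on $\Sigma$ takes values in $\mathcal P_{im}$.

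On a surface $\partial\Omega:\ r=1+S(\omega)$, for $Z\in\HH_k$,
\begin{equation}\label{geom}
\begin{gathered}
dA=r\sqrt{r^2+|\nabla S|^2}\,d\omega,\qquad
\partial_\bn(r^kZ)\,dA=(kr^{k+1}Z-r^k\nabla S\cdot\nabla Z)\,d\omega,\\
\kappa=1-\tfrac12(\Delta_\omega+2)S+S^2+S\Delta_\omega S+\text{terms of order at least three}.
\end{gathered}
\end{equation}
For a harmonic polynomial $h$ let
\[
K(S;h)=\int_{\partial\Omega}\kappa\,\partial_\bn h\,dA=\int_{\partial\Omega}(\kappa-1)\,\partial_\bn h\,dA .
\]
By \eqref{triple} and \eqref{geom}, the linear part of $K(S;r^kZ)$ is $A_k\int_\Sigma SZ$. For $Y\in\HH_n$, the coefficient of $\ep^2$ in $K(\ep Y;r^kZ)$ is
\begin{equation}\label{K2}
K_{n,k}\int_\Sigma Y^2Z,\qquad K_{n,k}=k(1-N_n)+\tfrac14E_nN_k .
\end{equation}

Fix $\gamma\in(0,1)$. We write $[u]$ for the outer minus the inner trace of $u$. The following is the Schauder theorem for diffraction problems \cite{ADN,LU}.

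\begin{lemma}\label{schauder}
Let $0<\rho<r_1$, $\lambda\ge0$ and $m\ge2$. Prescribe $(\Delta-\lambda)u$ in $C^{m-2+\gamma}$ on each of $\overline B_\rho$ and $\overline B_{r_1}\setminus B_\rho$. Prescribe $[u]\in C^{m+\gamma}$ and $[\partial_ru]\in C^{m-1+\gamma}$ on $\partial B_\rho$. On $\partial B_{r_1}$ prescribe either $u\in C^{m+\gamma}$, or $\partial_ru+\beta u\in C^{m-1+\gamma}$ with $\beta>0$. Then there is a unique solution of class $C^{m+\gamma}$ on each of the two closed regions, and it depends boundedly on the data.
\end{lemma}

\section{Radially symmetric stationary solutions}

For a radial solution with radii $0<\rho<R$,
\[
\sigma_s(r)=\frac{\us}r\big(\sinh(r-\rho)+\rho\cosh(r-\rho)\big),\qquad r\ge\rho .
\]
Let $G_s$ be the corresponding growth rate. The boundary condition determines $\us\in(0,1)$, and the balance $\int_0^RG_sr^2\,dr=0$ determines $\tilde\sigma$. Thus $(\rho,R,\beta,\nu)$ parametrize the radial solutions with a core, for every $\mu$. For $\nu=0$ and $\beta<\infty$ these are the solutions of \cite[Theorem 3.1]{SHW}. We impose no condition on $\tilde\sigma$.

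From now on we divide lengths by $R$, and rename $\rho/R$, $R\beta$, $R^3\mu$, $Rp$, $R^2\bc$ as $\rho,\beta,\mu,p,\bc$. The outer radius is then $1$, and the only change in the system is
\[
\Delta\sigma=\lambda\sigma I_{\Omega\setminus D},\qquad\lambda=R^2 .
\]
Put $\psi=\sigma_s'$, $\alpha=r\psi'/\psi$, and write $\dot f=rf'$. Then
\[
\psi''+\frac2r\psi'=\Big(\lambda+\frac2{r^2}\Big)\psi,\qquad\psi(\rho)=0,\qquad\psi'(\rho)=\lambda\us,
\]
and $\psi>0$ on $(\rho,1]$.

The function $G_s$ equals $-\nu$ in the core and increases strictly in the shell. The balance condition therefore gives $g:=G_s(1)>0$. It also shows that the inward flux
\[
\Phi(r)=-\int_0^rG_s(t)t^2\,dt
\]
is nonnegative on $[0,1]$, positive on $(\rho,1)$, and zero at $r=1$. On $[\rho,1]$ we use the signed measure
\[
dG_s=(\us-\tilde\sigma+\nu)\delta_\rho+\psi\,dr .
\]
It satisfies $\int dG_s=g+\nu$ and $\int r^3dG_s=g$. If $m\ge0$ is bounded and nondecreasing, then $m-m(\rho)$ vanishes at the atom, and so
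\begin{equation}\label{mono}
\int m\,dG_s\ge0,\qquad\int m\,(1-r^3)\,dG_s\ge0 .
\end{equation}
Both inequalities are strict if $m$ is strictly increasing.

\begin{lemma}\label{alpha}
On $(\rho,1]$ we have $\alpha>1$ and $\dot\alpha<\alpha+1$.
\end{lemma}

\begin{proof}
We have $\dot\alpha=\lambda r^2+2-\alpha-\alpha^2$, and $\alpha\to+\infty$ as $r\downarrow\rho$. At a first point where $\alpha=1$ we would have $\dot\alpha>0$, which is impossible. The function $f=\dot\alpha-\alpha-1=\lambda r^2+2-(\alpha+1)^2$ is negative near $\rho$. At a first zero, $\dot f=2\lambda r^2-2(\alpha+1)^2=-4$, which is also impossible.
\end{proof}

For $n\ge0$ let $u_n$ be positive on $(\rho,1]$ and solve
\[
u''+\frac2ru'=\Big(\lambda+\frac{N_n}{r^2}\Big)u,\qquad u(\rho)=0,\qquad u(1)=\psi(1).
\]
Then $w_n=u_n/\psi$ is smooth and positive on $[\rho,1]$, and
\begin{equation}\label{w}
(r^2\psi^2w_n')'=E_n\psi^2w_n,\qquad w_n(1)=1 .
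\end{equation}
In particular $w_1\equiv1$. Put $\xi_n=rw_n'/w_n$, and $y_n=\xi_n/E_n$ for $n\ne1$. By \eqref{w},
\begin{equation}\label{ric}
\dot\xi_n=E_n-\xi_n^2-(2\alpha+1)\xi_n,\qquad\xi_n(\rho)=0,\qquad\alpha\xi_n\to E_n/3\ \text{ as }r\downarrow\rho .
\end{equation}
We shall often use the following comparison principle:
\begin{equation}\label{comp}
\text{if $f,a$ are bounded and }\dot f+(2\alpha+a)f>0\text{ on }(\rho,1],\text{ then }f>0\text{ there}.
\end{equation}
It holds because $\psi^2f\exp\int_\rho^r(a/t)\,dt$ vanishes at $\rho$ and increases.

\begin{lemma}\label{riccati}
The following hold on $(\rho,1]$, with $n\ge2$.
\begin{itemize}
\item[(i)] $0<\xi_n<n-1$.
\item[(ii)] $2\alpha\xi_n<E_n+\xi_n-\xi_n^2$, that is, $\dot\xi_n>-2\xi_n$.
\item[(iii)] $\frac{n+2}{n+3}\,y_n<y_{n+1}<y_n$. In particular $\xi_{n+1}>\xi_n$.
\item[(iv)] $0<y_0<\frac12$ and $\alpha y_0<1$.
\end{itemize}
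\end{lemma}

\begin{proof}
(i) The lower bound follows from \eqref{ric} and \eqref{comp}. For $f=n-1-\xi_n$ we have $\dot f+(2\alpha+n+\xi_n)f=2(n-1)(\alpha-1)>0$.

(ii) Write $\xi=\xi_n$. The function $f=\dot\xi+2\xi=E_n-\xi^2-(2\alpha-1)\xi$ equals $E_n/3$ at $\rho$. At a first zero, (i) gives $\xi+2\alpha-1=E_n/\xi>4$. Hence, by Lemma \ref{alpha},
\[
\dot f=2\xi(2\xi+2\alpha-1-\dot\alpha)>2\xi(2\xi+\alpha-2)>0
\]
at that point, a contradiction.

(iii) For $f=y_n-y_{n+1}$,
\[
\dot f+\big(2\alpha+1+E_n(y_n+y_{n+1})\big)f=(E_{n+1}-E_n)y_{n+1}^2>0 .
\]
Let $\theta_n=\xi_n/(n-1)=(n+2)y_n\in(0,1)$. For $f=\theta_{n+1}-\theta_n$,
\[
\dot f+\big(2\alpha+1+(n-1)(\theta_n+\theta_{n+1})\big)f=1-\theta_{n+1}^2>0 .
\]
Now apply \eqref{comp} in both cases.

(iv) We have $\dot y_0=1+2y_0^2-(2\alpha+1)y_0$, so $y_0>0$. The function $f=\frac12-y_0$ satisfies $\dot f+(2\alpha-2y_0)f=\alpha-1>0$, so $y_0<\frac12$. Finally $\alpha y_0\to\frac13$ at $\rho$. At a first point where $\alpha y_0=1$ we have $\alpha>2$, and
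\[
r(\alpha y_0)'=\frac{\dot\alpha+2}\alpha-\alpha-1<\frac3\alpha-\alpha<0,
\]
a contradiction.
\end{proof}

\section{Linearized problem}

We consider domains
\[
\partial\Omega:\ r=1+S(\omega),\qquad\partial D:\ r=\rho+T(\omega).
\]
A solution is said to be \emph{near} the radial one if $S$ is small in $C^{4+\gamma}(\Sigma)$, $T$ is small in $C^{2+\gamma}(\Sigma)$, and $\bc$ is small. Fix $r_0\in(\rho,1)$ and use the Hanzawa transformation
\[
\Theta(r\omega)=\big(r+\chi_1(r)T(\omega)+\chi_2(r)S(\omega)\big)\omega .
\]
The smooth cutoffs $\chi_1,\chi_2$ equal $1$ near $\rho$ and $1$ respectively, and are supported in $(0,r_0)$ and $(r_0,2)$.

\begin{lemma}\label{core}
Let $m\ge2$. For small $S\in C^{m+\gamma}(\Sigma)$ there is a unique small $T\in C^{m+\gamma}(\Sigma)$ for which the nutrient problem has a solution $\sigma$. The maps $S\mapsto T$ and $S\mapsto\sigma\circ\Theta$ are analytic, the latter with values in the piecewise $C^{m+\gamma}$ functions.
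\end{lemma}

\begin{proof}
For arbitrary small $S$ and $T$, let $\sigma\in C^1(\overline\Omega)$ solve the linear problem
\[
\Delta\sigma-\lambda\sigma=-\lambda\us I_D\quad\text{in }\Omega
\]
with the boundary condition \eqref{m3}. After pulling back by $\Theta$, the coefficients depend analytically on $(S,T)$. By Lemma \ref{schauder}, so does $\sigma\circ\Theta$. Put
\[
\mathcal N(S,T)=(\partial_r\sigma)\circ\Theta\,\big|_{r=\rho}.
\]
If $\mathcal N=0$, then $\sigma-\us$ solves $\Delta u=\lambda u$ in $D$ with zero oblique derivative, so it vanishes in $D$ by Hopf's lemma. Hence the nutrient problem is equivalent to $\mathcal N=0$.

The field ${\bf v}=\nabla\sigma$ belongs to $H^1(B_{r_0})$. It satisfies $\Delta{\bf v}=\lambda{\bf v}$ off $\partial D$, and
\[
[{\bf v}]=0,\qquad[\partial_\bn{\bf v}]=\lambda\us\,\bn\quad\text{on }\partial D .
\]
The normal $\bn$ depends analytically on $T$ in $C^{m-1+\gamma}$. Since $\Theta$ is the identity near $r=r_0$, interior estimates show that ${\bf v}|_{\partial B_{r_0}}$ depends analytically on $(S,T)$ in $C^{m+\gamma}$. By Lemma \ref{schauder} and uniqueness of weak solutions, ${\bf v}\circ\Theta$ is analytic in the piecewise $C^{m+\gamma}$ norm on $B_{r_0}$. Therefore $\mathcal N$ is analytic with values in $C^{m+\gamma}(\Sigma)$, and no derivative is lost.

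Next, $\mathcal N_T(0,0)T$ is the inner trace of $\partial_ru$ on $\partial B_\rho$, where
\[
\Delta u=\lambda u\ \text{ off }\partial B_\rho,\qquad[u]=0,\qquad[\partial_ru]=-\lambda\us T,
\]
and $u$ satisfies the homogeneous condition on $\partial B_1$. Given this trace in $C^{m+\gamma}$, solve first the Neumann problem in $B_\rho$, and then the problem in the shell with the resulting Dirichlet data. Both solutions are unique and of class $C^{m+1+\gamma}$, so they determine a unique $T\in C^{m+\gamma}$. Thus $\mathcal N_T(0,0)$ is an isomorphism, and the analytic implicit function theorem applies.
\end{proof}

Given $\sigma$, solve \eqref{m2} with $p=\kappa$ on $\partial\Omega$, and put
\[
F(S,\bc,\mu)=(\partial_\bn p+\bc\cdot\bn)\circ\Theta\,\big|_{r=1}.
\]
By Lemmas \ref{schauder} and \ref{core}, $F$ is analytic from a neighborhood of $\{S=0\}$ in $C^{4+\gamma}(\Sigma)\times\mathbb R^3\times\mathbb R$ to $C^{1+\gamma}(\Sigma)$. It is $O(3)$-equivariant, and $F(0,0,\mu)=0$. Our problem is $F=0$. For a harmonic polynomial $h$, Green's formula gives
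\begin{equation}\label{green}
\int_{\partial\Omega}Fh\,dA=K(S;h)-\mu M(S;h)+\int_\Omega\bc\cdot\nabla h,\qquad M(S;h):=\int_\Omega Gh .
\end{equation}

The first variations $\sigma_1,T_1$ in the direction $S$ satisfy $\Delta\sigma_1=\lambda\sigma_1$ in the shell, with
\begin{gather*}
\sigma_1=0,\quad\partial_r\sigma_1=-\psi'T_1\quad\text{at }r=\rho,\\
\partial_r\sigma_1+\beta\sigma_1=-(\psi'+\beta\psi)S\quad\text{at }r=1 .
\end{gather*}
If $Y$ is the $\HH_n$-component of $S$, the corresponding components are
\begin{equation}\label{first}
\sigma_1=-b_n\psi w_nY,\qquad T_1=b_nw_n(\rho)Y,\qquad b_n=\frac{\alpha(1)+\beta}{\alpha(1)+\beta+\xi_n(1)}>0 .
\end{equation}
For $\beta=\infty$ we set $b_n=1$. Consequently the linear part of $M(S;r^nY)$ is $B_n\int_\Sigma SY$, where
\begin{equation}\label{B}
B_n=g-b_nJ_n,\qquad J_n=\int W_n\,dG_s,\qquad W_n=r^{n+2}w_n .
\end{equation}
By \eqref{green}, $F_S(0,0,\mu)$ multiplies the $\HH_n$-component of $S$ by $A_n-\mu B_n$. Note that $A_0=A_1=B_1=0$. For $\nu=0$ and $\beta<\infty$, $A_n$ and $B_n$ are the rescaled coefficients of \cite{SHW}.

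\begin{lemma}\label{order}
We have $B_0<0$. For $n\ge2$ we have $0\le J_n<g$ and $B_n>0$. The numbers $\mu_n=A_n/B_n$, $n\ge2$, increase strictly to $+\infty$.
\end{lemma}

\begin{proof}
Let $n\ne1$ and extend $w_n$ as a constant to $[0,\rho]$. Since $w_n'(\rho)=0$, two integrations by parts give
\[
g-J_n=\int_0^1G_sW_n'\,dr=\int_0^1\Phi\,(r^{-2}W_n')'\,dr .
\]
In the shell, $r^{-2}W_n'=r^{n-1}w_n(n+2+\xi_n)$. Using \eqref{ric}, we find $(r^{-2}W_n')'=E_nr^{n-2}w_nk_n$, where
\[
k_n=1\ \text{ in the core},\qquad k_n=2(1-\alpha y_n+ny_n)\ \text{ in the shell}.
\]
Since $B_n=(1-b_n)g+b_n(g-J_n)$, we obtain
\begin{equation}\label{Bflux}
\frac{B_n}{E_n}=b_n\Big(\frac{g\,y_n(1)}{\alpha(1)+\beta}+\int_0^1\Phi\,r^{n-2}w_nk_n\,dr\Big).
\end{equation}
For $n=0$ the right side is positive by Lemma \ref{riccati}(iv), and $E_0=-2$. Hence $B_0<0$.

Let $n\ge2$ and $q_n=\alpha y_n$. Lemma \ref{riccati}(i),(ii) give
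\[
q_n<\frac{1+y_n}2<\frac{n+3}{2n+4}<1 .
\]
Thus $k_n>0$, $J_n<g$ and $B_n>0$. By Lemma \ref{riccati}(iii),
\[
(n+1)(1-q_n)-n(1-q_{n+1})>1-\frac{2n+3}{n+3}\,q_n>0 .
\]
So $(1-q_n)/n$ decreases in $n$. As $y_n$ decreases too, $k_n/n$ is strictly decreasing. Since $\xi_n$ increases in $n$, the quantities $b_n$ and $w_n(r)=\exp(-\int_r^1\xi_n\,dt/t)$ are nonincreasing in $n$. Dividing \eqref{Bflux} by $n$, we conclude that $1/(2\mu_n)$ is strictly decreasing. Finally $J_n\ge0$ by \eqref{mono}, so $\mu_n\ge A_n/g\to\infty$.
\end{proof}

\section{Symmetry-breaking solutions}

A small translation changes the $\HH_1$-component of $S$ by an isomorphism, to first order. So every domain near the ball has a unique small translate with $S$ in
\[
\mathcal X=\{S\in C^{4+\gamma}(\Sigma):S\perp\HH_1\}.
\]
The derivative of $F$ in $(S,\bc)\in\mathcal X\times\mathbb R^3$ at the radial solution is
\[
L_\mu(S,\bc)=F_S(0,0,\mu)S+\bc\cdot\omega .
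\]

This operator is Fredholm of index zero. Indeed, let $\Lambda$ be the Dirichlet-to-Neumann map of the ball. The curvature contributes $-\frac12\Lambda(\Delta_\omega+2)$ to $F_S$. This differs by a compact operator from the isomorphism $\frac12(\Lambda+1)(1-\Delta_\omega):C^{4+\gamma}\to C^{1+\gamma}$. The contribution of $G$ is bounded from $C^{2+\gamma}$ to $C^{1+\gamma}$ by Lemma \ref{core}, hence compact on $C^{4+\gamma}$.

By Lemma \ref{order}, $L_\mu$ is invertible if $\mu>0$ is not one of the $\mu_n$. At $\mu=\mu_n$ its kernel is $\HH_n\times\{0\}$ and its range is $\HH_n^\perp$.

Near $\mu_n$ write $S=Z+\tilde S$, with $Z\in\HH_n$ and $\tilde S\perp\HH_1\oplus\HH_n$. The implicit function theorem solves the $\HH_n^\perp$-component of $F=0$ by analytic equivariant maps
\begin{equation}\label{LS}
\tilde S(Z,\mu)=O(|Z|^2),\qquad\bc(Z,\mu)=O(|Z|^2).
\end{equation}
The remaining equation is $\Psi(Z,\mu)=0$, where $\Psi$ is analytic and equivariant, takes values in $\HH_n$, and satisfies
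\[
\Psi(Z,\mu)=(A_n-\mu B_n)Z+O(|Z|^2).
\]
We now apply the argument of Crandall and Rabinowitz \cite{CR} in fixed point spaces, as in \cite{GSS,PX}.

\begin{theorem}\label{T1}
Let $0<\rho<1$, $\lambda>0$, $0<\beta\le\infty$ and $\nu\ge0$. Then $0<\mu_2<\mu_3<\cdots\to\infty$, and the following hold.
\begin{itemize}
\item[(i)] If $\mu_*>0$ is not one of the $\mu_n$, then every solution near the radial one, with $\mu$ near $\mu_*$, is a translate of it.
\item[(ii)] Let $n\ge2$, and let $\Gamma\subset O(3)$ be a subgroup whose fixed space in $\HH_n$ is a line $\mathbb RY$. There is an analytic curve of $\Gamma$-invariant solutions with $\mu(0)=\mu_n$ and
\[
\partial\Omega:\ r=1+\ep Y+O(\ep^2),\qquad\partial D:\ r=\rho+\ep b_nw_n(\rho)Y+O(\ep^2).
\]
It contains all nearby nonradial $\Gamma$-invariant solutions with $S\in\mathcal X$. Its velocity is fixed by $\Gamma$.
\item[(iii)] Every $\mu_n$, $n\ge2$, is a bifurcation point of stationary solutions. One can take $Y=P_n$ for even $n$, and $Y=\operatorname{Re}(\omega_1+i\omega_2)^n$ for odd $n$.
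\end{itemize}
\end{theorem}

\begin{proof}
The ordering is Lemma \ref{order}, and (i) follows from the invertibility of $L_{\mu_*}$.

For (ii), equivariance gives $\Psi(\ep Y,\mu)=\ep f(\ep,\mu)Y$, with $f$ analytic and $f(0,\mu)=A_n-\mu B_n$. Since $B_n\ne0$, the equation $f=0$ defines a unique analytic $\mu(\ep)$. The remaining assertions follow from \eqref{first} and \eqref{LS}.

For (iii) with even $n$, let $\Gamma$ consist of the orthogonal maps preserving the $x_3$-axis. For odd $n$, let $\Gamma$ be generated by the rotation through $2\pi/n$ about this axis and the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. The rotation and the first reflection fix exactly the span of $P_n$ and $\operatorname{Re}(\omega_1+i\omega_2)^n$ in $\HH_n$. The second reflection excludes $P_n$. Neither group fixes a nonzero vector, so $\bc=0$.
\end{proof}

\section{Even modes: the direction of bifurcation}

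In this section $n\ge2$ is even, $Y=P_n$ and $\tau=\int_\Sigma Y^3>0$. We drop the index $n$ from $N,E,w,\xi,W,J,b$, and put $e=1-b\in[0,1)$. Define $M_2$ by
\[
M(\ep Y;r^nY)=\ep B_n\int_\Sigma Y^2+\ep^2\tau M_2+O(\ep^3).
\]
By \eqref{K2}, $K_{n,n}=\vartheta A_n$, where
\[
\vartheta=\frac{n+2}2-\delta,\qquad\delta=\frac52+\frac2E .
\]
Take the coefficient of $\ep^2$ in \eqref{green} along the branch, with $h=r^nY$. The second-order part of $S$ drops out because $A_n=\mu_nB_n$. We get
\begin{equation}\label{slope}
\mu'(0)\,B_n\int_\Sigma Y^2=-\mu_n\tau\,(M_2-\vartheta B_n).
\end{equation}

To compute $M_2$, define $\eta$ as the bounded solution on $(\rho,1]$ of
\begin{equation}\label{eta}
\mathcal L\eta=q,\qquad\mathcal Lf:=\dot f+(2\alpha+3\xi)f,\qquad q:=\frac{9E-6}4\,\xi-3\alpha\xi^2-2 .
\end{equation}
Thus $\psi^2w^3\eta=\int_\rho^r\psi^2w^3q\,dt/t$. From \eqref{ric},
\begin{equation}\label{Lxi}
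\mathcal L\xi=E-\xi+2\xi^2,\qquad\mathcal L(\xi^2)=\xi^3+2E\xi-2(\alpha+1)\xi^2 .
\end{equation}
Define also
\[
\Xi=\Xi_0+\frac{n-2}2\,\xi+\eta,\qquad\Xi_0=\frac{n^2-n-4}4,
\]
\[
\mathcal D=\delta(g-J)+\int W(r)\Big(\int_r^1\frac{w\,\Xi}{t^2}\,dt\Big)dG_s(r).
\]

\begin{lemma}\label{second}
We have
\begin{equation}\label{M2}
M_2-\vartheta B_n=b^2\mathcal D+\delta(1-b^2)g+(\vartheta be-v_1)J+\tfrac12\psi(1)e^2 .
\end{equation}
Here $v_1=0$ if $\beta=\infty$. Otherwise, with all functions evaluated at $r=1$,
\begin{equation}\label{v1}
\frac\xi e\,v_1=e^2\Big(\frac{\dot\alpha-\alpha}2-\frac N4\Big)-eb\Big(E-\frac32\alpha\xi-2\xi\Big)+b^2(2\xi-\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\ep Y$. We use a partial hodograph transformation: define $X(r,\omega)$ for $r\ge\rho$ by
\[
\sigma(X(r,\omega)\omega)=\sigma_s(r),
\]
after extending $\sigma$ slightly beyond $\partial\Omega$. Lemma \ref{core} holds for every $m$. Also $\sigma-\us$ vanishes to exactly second order on $\partial D$, so $\sqrt{\sigma-\us}$ is regular with positive radial derivative. Hence $X$ has as many derivatives as we need, up to $r=\rho$ and jointly in $\ep$. By \eqref{first},
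\[
X=r+\ep bwY+\ep^2X_2+O(\ep^3).
\]
Put $\int_\Sigma X_2Y=\tau v(r)$ and $v_1=v(1)$.

In these variables the nutrient equation is
\[
\partial_r\Big(\psi\,\frac{X^2+|\nabla X|^2}{X_r}\Big)-\psi\Delta_\omega X=\Big(\psi'+\frac{2\psi}r\Big)X^2X_r .
\]
Multiplying by $\psi/X_r$ gives
\[
\frac12\partial_r\Big(\psi^2\frac{X^2+|\nabla X|^2}{X_r^2}\Big)+\frac{\psi^2X}{X_r}-\psi^2\operatorname{div}\frac{\nabla X}{X_r}=\Big(\psi\psi'+\frac{2\psi^2}r\Big)X^2 .
\]
Take the coefficient of $\ep^2$, multiply by $Y$, integrate over $\Sigma$, and use $\int_\Sigma Y|\nabla Y|^2=N\tau/2$. The result is
\[
(r^2\psi^2v')'-E\psi^2v=b^2\Big(\psi^2w^2\big(\tfrac N4-2\xi+\tfrac32\xi^2\big)\Big)'+b^2\frac{\psi^2w^2}r\big(\xi^2-\tfrac N2\xi-2\big).
\]
Now multiply by $w$ and integrate from $\rho$. By \eqref{w}, \eqref{eta} and \eqref{Lxi},
\begin{equation}\label{V}
v=w\,(v_1+b^2V),\qquad V(1)=0,\qquad r^2V'=w\big(\tfrac N4-2\xi+\eta\big).
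\end{equation}

The outer boundary is $r=s(\omega)$, where $X(s,\omega)=1+\ep Y$. With functions evaluated at $r=1$,
\[
s=1+\ep eY-\ep^2(X_2+be\xi Y^2)+O(\ep^3).
\]
If $\beta=\infty$, then $s=1$ and $v_1=0$. If $\beta<\infty$, the boundary condition reads
\[
\frac{\psi(s)}{X_r(s,\omega)}\Big(1+\ep^2\big(b-\tfrac12\big)|\nabla Y|^2\Big)+\beta(\sigma_s(s)-1)=O(\ep^3).
\]
Its first-order part is $(\alpha+\beta)e=b\xi$. Using this, its second-order part becomes
\[
(\alpha+\beta)v+v'=\tfrac12(\dot\alpha-\alpha)e^2-\tfrac12\alpha\xi eb-ebw''+\tfrac N4(2b-1).
\]
Insert $w''=E-2(\alpha+1)\xi$, \eqref{V}, $\alpha+\beta+\xi=\xi/e$ and $2b-1=b^2-e^2$. This gives \eqref{v1}.

Finally, integration along rays gives
\[
M(\ep Y;r^nY)=\int_\Sigma\frac Y{n+3}\Big(G_s(s)(1+\ep Y)^{n+3}-\int_{[\rho,s]}X^{n+3}dG_s\Big)d\omega .
\]
Hence
\[
M_2=\frac{n+2}2\,g-\int W\Big(v_1+b^2V+b^2\frac{n+2}2\,\frac wr\Big)dG_s+\frac12\psi(1)e^2 .
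\]
The function $H=V+\frac{n+2}2\frac wr-\vartheta$ satisfies $H(1)=\delta$ and $H'=w\,\Xi/r^2$. So $\mathcal D=\delta g-\int WH\,dG_s$, and \eqref{M2} follows from \eqref{B}.
\end{proof}

\begin{lemma}\label{etab}
On $(\rho,1]$ we have $q>-2$ and $-\xi<\eta<\frac98\xi^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{riccati}(ii) and $E\ge4$,
\[
q+2\ge\xi\big(\tfrac34E-\tfrac32-\tfrac32(\xi-\xi^2)\big)>0 .
\]
By \eqref{Lxi}, $\mathcal L(\eta+\xi)>E-\xi+2\xi^2-2>0$, and
\[
\mathcal L\big(\tfrac98\xi^2-\eta\big)=\tfrac34\alpha\xi^2+\xi\big(\tfrac98\xi^2-\tfrac94\xi+\tfrac32\big)+2>0 .
\]
Apply \eqref{comp}.
\end{proof}

\begin{lemma}\label{Dpos}
$\mathcal D>0$.
\end{lemma}

\begin{proof}
We first claim that if $r^{n+3}f$ is positive and nondecreasing on $[\rho,1]$, then
\begin{equation}\label{crit}
\int W\mathcal K\,dG_s>0,\qquad\text{where }\mathcal K(r)=\int_r^1f\,dt .
\end{equation}
Indeed, $\mathcal K\ge rf(r)(1-r^{n+2})/(n+2)$. This says that $r^{n+2}\mathcal K/(1-r^{n+2})$ is nondecreasing. Therefore
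\[
\frac{W\mathcal K}{1-r^3}=w\cdot\frac{r^{n+2}\mathcal K}{1-r^{n+2}}\cdot\frac{1-r^{n+2}}{1-r^3}
\]
is positive and strictly increasing, and \eqref{mono} proves the claim.

Next put $Q=(n+1+\xi)\Xi+\dot\Xi$. Since $\dot\xi>-2\xi$, \eqref{eta} gives
\[
Q\ge(n+1)\Xi_0+\Big(\Xi_0+\frac{(n-1)(n-2)}2\Big)\xi+\frac{n-2}2\,\xi^2+q+(n+1-2\xi-2\alpha)\eta .
\]
The right side is affine in $\eta$, so by Lemma \ref{etab} it suffices to bound it at $\eta=-\xi$ and at $\eta=\frac98\xi^2$. In the first case use $q>-2$ and $\alpha>1$. In the second use Lemma \ref{riccati}(ii) to bound the total term $-\frac{21}4\alpha\xi^2$. We obtain $Q\ge\min(Q_1,Q_2)$, where
\begin{align*}
Q_1&=(n+1)\Xi_0-2+\Big(\Xi_0+\frac{(n-1)(n-4)}2\Big)\xi+\frac{n+2}2\,\xi^2,\\
Q_2&=(n+1)\Xi_0-2+\frac{(3n+1)(n-6)}8\,\xi+\frac{13n-20}8\,\xi^2+\frac38\xi^3 .
\end{align*}

Let $n\ge4$. Then $\Xi>\Xi_0\ge2$ and $Q_1>0$. Clearly $Q_2>0$ for $n\ge6$. For $n=4$ we have $Q_2\ge8-\frac{13}4\xi+4\xi^2>0$. Hence $r^{n+1}w\,\Xi$ is positive and increasing. Now \eqref{crit} with $f=w\,\Xi/r^2$, together with $g>J$, gives $\mathcal D>0$.

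Let $n=2$. Then $\delta=3$, $\Xi_0=-\frac12$, $0\le\xi<1$ and $w\le1$. We have
\[
g-J=\int(r^3-W)\,dG_s,\qquad r^3-W=W\int_r^1\frac{1+\xi}{t^2w}\,dt .
\]
So $\mathcal D$ is the integral in \eqref{crit} with
\[
r^5f=r^3\Big(\frac{3(1+\xi)}w+w\,\Xi\Big).
\]
This is positive because $\Xi\ge-\frac12-\xi$. Moreover
\[
r(r^5f)'=\frac{3r^3}w\big((3-\xi)(1+\xi)+\dot\xi\big)+r^3wQ\ge r^3w\,(9-3\xi^2+Q).
\]
On $0\le\xi\le1$,
\begin{align*}
9-3\xi^2+Q_1&=\tfrac{11}2-\tfrac32\xi-\xi^2\ge3,\\
9-3\xi^2+Q_2&=\tfrac{11}2-\tfrac72\xi-\tfrac94\xi^2+\tfrac38\xi^3\ge\tfrac18 .
\end{align*}
Thus \eqref{crit} applies again.
\end{proof}

\begin{theorem}\label{T2}
For all parameters as in Theorem \ref{T1} and every even $n\ge2$, the stationary branch with $Y=P_n$ satisfies $\mu'(0)<0$. In particular it is transcritical.
\end{theorem}

\begin{proof}
We first show that $v_1\le3eb$. This is trivial for $\beta=\infty$. In \eqref{v1} the first term is negative by Lemma \ref{alpha}. By Lemma \ref{riccati}(i),(ii),
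\[
E-\tfrac32\alpha\xi-2\xi>\tfrac14(E-11\xi)>-\tfrac54\xi .
\]
Also $2\xi-\eta<3\xi$. Hence $v_1\le eb(\frac54e+3b)\le3eb$.

Now $1-b^2\ge2eb$, $g>J\ge0$, and $2\delta+\vartheta>3$. So \eqref{M2} gives
\[
M_2-\vartheta B_n\ge b^2\mathcal D+(2\delta+\vartheta-3)\,ebJ>0 .
\]
The theorem follows from \eqref{slope}.
\end{proof}

The next argument is standard for $\HH_2$ once the quadratic coefficient is known to be nonzero; compare \cite{GSS}.

\begin{theorem}\label{T3}
Every nonradial solution near the radial one, with $\mu$ near $\mu_2$, is stationary and lies on the branch $Y=P_2$ after a rigid motion. It is prolate if $\mu<\mu_2$ and oblate if $\mu>\mu_2$. There is no such solution with $\mu=\mu_2$.
\end{theorem}

\begin{proof}
After a rigid motion, $S\in\mathcal X$ and $Z=\sum a_i\omega_i^2$ with $\sum a_i=0$. Equivariance under the coordinate reflections gives $\bc=0$ and $\Psi=\sum\Psi_i(a,\mu)\omega_i^2$ with $\sum\Psi_i=0$. The map $a\mapsto(\Psi_i)$ commutes with permutations. The determinant with rows $(1,1,1)$, $(a_i)$ and $(\Psi_i)$ is alternating in $a$. So it equals
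\[
d(a,\mu)\prod_{i<j}(a_j-a_i)
\]
with $d$ analytic. At $\mu=\mu_2$, equivariance forces $\Psi_i=d_0(a_i^2-|a|^2/3)+O(|a|^3)$, and then $d(0,\mu_2)=d_0$. If $d_0$ were zero, the branch $Y=P_2$ would have $\mu'(0)=0$. So $d_0\ne0$ by Theorem \ref{T2}.

Therefore $\Psi=0$ forces two of the $a_i$ to coincide, and $Z=\ep P_2$ after a rotation. The solution lies on the branch, and $\mu-\mu_2$ has the sign of $-\ep$.
\end{proof}

\section{Odd modes: traveling solutions}

Let $n\ge3$ be odd and $Y=P_n$. We again write $N=N_n$ and $E=E_n$. Theorem \ref{T1}(ii), with $\Gamma$ the stabilizer of ${\bf e}_3$, gives an axisymmetric branch. Since $-I$ acts on $\HH_n$ as $-1$, both $\Psi(Z,\mu)$ and $\bc(Z,\mu)$ are odd in $Z$. Hence
\begin{equation}\label{oddbranch}
S=\ep Y+\ep^2S_2+O(\ep^3),\quad\mu=\mu_n+O(\ep^2),\quad\bc=\big(c_n\ep^3+O(\ep^5)\big){\bf e}_3,
\end{equation}
where $S_2\in\mathcal P_{2n}$ is even in $z$.

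Let $[\ep^j]$ denote the coefficient of $\ep^j$. We have $K(S;x_3)=\int_{\partial\Omega}\kappa\,{\bf n}\cdot{\bf e}_3\,dA=0$. Since $B_1=0$, $M(S;x_3)$ has no linear part. So \eqref{green} gives
\begin{equation}\label{cn}
c_n=\frac3{4\pi}\,[\ep^3]\ \mu_nM(\ep Y+\ep^2S_2;x_3).
\end{equation}
Only the components of $S_2$ of degree $k=n\pm1$ enter here, because $S_2$ is even and $\HH_n\otimes\HH_k$ must contain $\HH_1$. They are determined by
\begin{equation}\label{S2}
[\ep^2]\ (K-\mu_nM)(\ep Y+\ep^2S_2;r^kZ)=0,\qquad Z\in\HH_k .
\end{equation}
In \eqref{S2} the coefficient of $\int_\Sigma S_2Z$ is $A_k-\mu_nB_k$, which is nonzero by Lemma \ref{order}.

Thus $c_n$ is a rational function of finitely many Taylor coefficients of $M$, of order at most three, and it is unchanged when $M$ is multiplied by a constant. For fixed $\lambda$ and $\beta$ these coefficients are analytic in $(\rho,\nu)$. Indeed, $\us$ and $\tilde\sigma$ are analytic in $(\rho,\nu)$ and may be included as variables in Lemma \ref{core}, while a small change of $\rho$ adds a constant to $T$. Therefore $c_n$ is analytic for $0<\rho<1$, $\nu\ge0$.

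We compute its limit as the thickness $\ell=1-\rho$ tends to zero. The pair $(\sigma,D)$ does not depend on $\nu$, and $\tilde\sigma=\tilde\sigma|_{\nu=0}-\nu\rho^3/(1-\rho^3)$. Hence
\[
M=M^0+\nu M^1,\qquad M^1(S;h)=\frac{\rho^3}{1-\rho^3}\int_{\Omega\setminus D}h-\int_Dh .
\]

\begin{lemma}\label{thin}
Fix $\lambda$, $\beta$ and a harmonic polynomial $h$. Let $j=\frac13$ if $\beta<\infty$ and $j=\frac19$ if $\beta=\infty$. As $\ell\to0$,
\[
\frac{M^0}{j\lambda\us\,\ell^4}\to\mathsf M^0:=\int_{\partial\Omega}(\kappa-1)h\,dA,\qquad
3M^1\to\mathsf M^1:=\int_{\partial\Omega}h\,dA-3\int_\Omega h,
\]
in the sense of Taylor coefficients of order at most three in $S\in\mathcal P_{2n}$ at $S=0$.
\end{lemma}

\begin{proof}
Let $t$ be the distance from $\partial\Omega$, and let $\partial D$ be given by $t=d(\omega)$. Put $u=(\sigma-\us)/(\lambda\us)$, so that $\Delta u=1+\lambda u$ in the shell. Here $\Delta=\partial_t^2-(2\kappa+O(t))\partial_t+\Delta_t$, where $\Delta_t$ is the Laplacian of the parallel surface. Substitute $d=\ell\,\mathsf d$, $t=d\,s$ and $u=\ell^2U(s,\omega)$. The problem becomes
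\begin{equation}\label{scaled}
\begin{gathered}
\mathsf d^{-2}U_{ss}-2\ell\kappa\,\mathsf d^{-1}U_s+\ell^2\mathcal R=1,\qquad U=U_s=0\ \text{ at }s=1,\\
-U_s/\mathsf d+\beta\ell U=\phi(\ell)\ \text{ at }s=0\qquad(U=\phi(\ell)\text{ if }\beta=\infty).
\end{gathered}
\end{equation}
The function $\phi$ is the value of the left side on the radial solution, and is analytic at $\ell=0$. The term $\mathcal R$ is a differential expression in $U,\mathsf d,S$, of order two in $s$, which is analytic in its arguments and in $\ell$.

We first justify expansion in $\ell$. Project \eqref{scaled} onto $\mathcal P_{6n}$, with unknowns $U\in C^2([0,1];\mathcal P_{6n})$ and $\mathsf d\in\mathcal P_{6n}$. At $\ell=0$ the solution is $U=\frac12(1-s)^2$, $\mathsf d=1$. The linearization there is invertible: the differential equation and the conditions at $s=1$ determine the variation of $U$ from that of $\mathsf d$, and the condition at $s=0$ then determines the latter. So the projected system has a solution analytic in $(S,\ell)$ near $(0,0)$.

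For fixed small $\ell>0$, the true solution is regular in $S$ by Lemma \ref{core}. By equivariance its Taylor coefficients of order at most three take values in $\mathcal P_{6n}$. Its cubic Taylor polynomial thus solves the projected system up to $O(|S|^4)$, and so agrees with that of the projected solution. These coefficients are therefore analytic in $\ell$ at $0$. All error terms below refer to them.

Expanding \eqref{scaled} in $\ell$ gives
\[
u=\tfrac12(d-t)^2-\tfrac13\kappa(d-t)^3+O(\ell^4).
\]
Compare the condition at $t=0$ with the radial case, where $d=\ell$ and $\kappa=1$. For $\beta<\infty$ we compare $d-\kappa d^2+\frac12\beta d^2$, and for $\beta=\infty$ we compare $\frac12d^2-\frac13\kappa d^3$. In both cases
\[
d=\ell+3j(\kappa-1)\ell^2+O(\ell^3).
\]
This proves the limit for $M^1$. For $\nu=0$, the radial balance gives $\tilde u:=(\tilde\sigma-\us)/(\lambda\us)=\ell^2/6+O(\ell^4)$. Hence
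\begin{align*}
\frac{M^0}{\lambda\us}&=\int_{\partial\Omega}\int_0^d(u-\tilde u)(h-t\partial_\bn h)(1-2\kappa t)\,dt\,dA+O(\ell^5)\\
&=\int_{\partial\Omega}\Big(\frac d6(d^2-\ell^2)h+\frac{\ell^4}{24}\partial_\bn h\Big)dA+O(\ell^5)=j\ell^4\,\mathsf M^0+O(\ell^5),
\end{align*}
because $\int_{\partial\Omega}\partial_\bn h\,dA=0$.
\end{proof}

\begin{lemma}\label{limits}
The number $\tau_n=\int_\Sigma zP_n^3$ is positive. As $\ell\to0$,
\begin{align}
c_n&\to\frac{nE^2\,(6n^2-19n-17)}{32\pi(n+1)(2n+1)}\,\tau_n&&\text{if }\nu=0,\label{lim0}\\
c_n&\to-\frac{nE^2\,(32n^3+127n^2+186n+75)}{32\pi(2n+1)^2(2n+3)}\,\tau_n&&\text{if }\nu/\ell^4\to\infty.\label{lim1}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{thin} it suffices to evaluate \eqref{cn} and \eqref{S2} with $M$ replaced by $\mathsf M^i$, $i=0,1$, and to check that no denominator vanishes.

Write
\[
zY=Z_++Z_-,\qquad Z_+=\frac{n+1}{2n+1}P_{n+1},\qquad Z_-=\frac n{2n+1}P_{n-1}.
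\]
The numbers $U_\pm=\int_\Sigma Y^2Z_\pm$ are positive, with sum $\tau_n$. We have $\nabla z\cdot\nabla Y=-nZ_++(n+1)Z_-$. Integration by parts gives
\[
\int_\Sigma Y^2\,\nabla z\cdot\nabla Y=\tfrac23\tau_n,\qquad\int_\Sigma zY|\nabla Y|^2=\tfrac16(3N-2)\tau_n .
\]
The first identity yields
\[
U_+=\frac{3n+1}{3(2n+1)}\,\tau_n,\qquad U_-=\frac{3n+2}{3(2n+1)}\,\tau_n .
\]

Let $Z\in\HH_k$. By \eqref{triple} and \eqref{geom}, the linear part of $\mathsf M^i(S;r^kZ)$ is $\mathsf B^i_k\int_\Sigma SZ$, and $[\ep^2]\,\mathsf M^i(\ep Y;r^kZ)=\mathsf Q^i_k\int_\Sigma Y^2Z$, where
\begin{align*}
\mathsf B^0_k&=\tfrac12E_k,&\mathsf Q^0_k&=1-N+\tfrac12(k+2)E,\\
\mathsf B^1_k&=k-1,&\mathsf Q^1_k&=\tfrac14(k^2-k+2N-8).
\end{align*}
The role of $\mu_n$ is played by $\mathsf m^i=A_n/\mathsf B^i_n$, that is, $\mathsf m^0=n$ and $\mathsf m^1=\frac12n(n+2)$. By \eqref{S2}, $\int_\Sigma S_2Z_\pm=s^i_\pm U_\pm$, where
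\[
s^i_\pm=\frac{\mathsf m^i\mathsf Q^i_k-K_{n,k}}{A_k-\mathsf m^i\mathsf B^i_k},\qquad k=n\pm1 .
\]
The denominators are nonzero, and
\begin{align*}
s^0_+&=\frac{n^3+4n^2+3n-4}{2(n+3)},&s^0_-&=-\frac{n^4+4n^3-3n^2-10n+4}{2(n-2)(n+1)},\\
s^1_+&=\frac{n^3+9n^2+8n-8}{4(2n+3)},&s^1_-&=-\frac{n^4+13n^3-2n^2-32n+8}{4(n-2)(2n+1)} .
\end{align*}

Now take $h=x_3$. Up to terms of order four,
\[
\mathsf M^1(S;x_3)=\int_\Sigma z\big(-\tfrac32S^2+\tfrac12|\nabla S|^2-2S^3+\tfrac12S|\nabla S|^2\big).
\]
The quadratic part of $\mathsf M^0(S;x_3)$ is $\int_\Sigma z(-2S^2-\frac12S\Delta_\omega S)$. After integration by parts it equals that of $\mathsf M^1$. For the cubic part we use $\int_{\partial\Omega}(\kappa-1)\,\bn\,dA=0$ to write
\[
\mathsf M^0(S;x_3)=\int_{\partial\Omega}(\kappa-1)(x_3-\bn\cdot{\bf e}_3)\,dA .
\]
Up to terms of order three,
\[
(x_3-\bn\cdot{\bf e}_3)\,dA=\big(Sz+\nabla S\cdot\nabla z+2S^2z+\tfrac12z|\nabla S|^2+S\nabla S\cdot\nabla z\big)d\omega .
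\]
It follows that $[\ep^3]\,\mathsf M^i(\ep Y;x_3)=C^i\tau_n$, with
\[
C^0=\tfrac53(1-N)+\tfrac18E(N+10),\qquad C^1=\tfrac1{12}(3N-26).
\]
By \eqref{triple}, the quadratic part couples $Y$ to degree $k$ with the weight $\frac12(N+N_k-8)$. So the limit of \eqref{cn} is
\[
\frac{3\mathsf m^i}{4\pi}\Big((n-1)(n+3)\,s^i_+U_++(n^2-4)\,s^i_-U_-+C^i\tau_n\Big).
\]
Substituting the values above and collecting terms gives \eqref{lim0} and \eqref{lim1}.
\end{proof}

\begin{theorem}\label{T4}
Fix $\lambda>0$, $0<\beta\le\infty$ and an odd $n\ge3$.
\begin{itemize}
\item[(i)] For each $\nu\ge0$, the zeros of $\rho\mapsto c_n$ in $(0,1)$ can accumulate only at $0$.
\item[(ii)] If $c_n\ne0$, the solutions \eqref{oddbranch} move for all small $\ep\ne0$. Moreover, there is no sequence of stationary solutions, axisymmetric or not, converging to the radial one with $\mu\to\mu_n$ and $S=\ep P_n+o(\ep)$, $\ep\ne0$.
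\item[(iii)] If $n\ge5$ and $\rho$ is close to $1$, then $c_n=0$ for some $\nu>0$ with $\us<\tilde\sigma$. For each small $\ep\ne0$ there is also a value of $\nu$ for which the solution \eqref{oddbranch} is stationary.
\end{itemize}
Consequently, for each $\lambda,\beta,\nu$ and all but countably many $\rho$, a stationary branch $r=1+\ep P_m+O(\ep^2)$, $m\ge2$, bifurcates at $\mu_m$ if and only if $m$ is even.
\end{theorem}

\begin{proof}
(i) The polynomial $6n^2-19n-17$ equals $-20$ at $n=3$ and is positive for $n\ge5$. By Lemma \ref{limits}, for each fixed $\nu\ge0$ the analytic function $\rho\mapsto c_n$ has a nonzero limit as $\rho\to1$. This proves (i).

(ii) The first assertion follows from \eqref{oddbranch}. For the second, translate so that $S\in\mathcal X$. The $\HH_n$-component of $S$ is then $Z=\ep P_n+o(\ep)$. By \eqref{LS} and oddness,
\[
\bc(Z,\mu)={\bf C}(Z,\mu)+O(|Z|^5),
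\]
where ${\bf C}$ is homogeneous of degree three in $Z$ and continuous in $\mu$. By \eqref{oddbranch}, ${\bf C}(P_n,\mu_n)=c_n{\bf e}_3$. Hence $\bc=c_n\ep^3{\bf e}_3+o(\ep^3)\ne0$.

(iii) For small $\ell$, Lemma \ref{limits} gives $c_n>0$ at $\nu=0$ and $c_n<0$ at $\nu=\ell^{7/2}$. For $\nu$ between these values, $\tilde\sigma-\us=\lambda\us\,\ell^2/6+O(\ell^{5/2})>0$. The implicit function theorem makes $\ep^{-3}\bc\cdot{\bf e}_3$ continuous in $(\ep,\nu)$, for $\nu$ in this compact interval and $\ep$ small. Both assertions follow from the intermediate value theorem.

The last statement follows from Theorem \ref{T1}(iii), together with (i) and (ii), by taking the union of the exceptional sets over all odd $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.
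\bibitem{Bu} F. H. Busse, Patterns of convection in spherical shells, J. Fluid Mech. 72 (1975).
\bibitem{BC} H. M. Byrne, M. A. J. Chaplain, Growth of necrotic tumors in the presence and absence of inhibitors, Math. Biosci. 135 (1996), 187--216.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
\bibitem{Cui} S. Cui, Analysis of a free boundary problem modeling the growth of necrotic tumors, arXiv:1902.04066.
\bibitem{FHLZ} Y. Feng, Q. He, J.-G. Liu, Z. Zhou, Nonsymmetric traveling wave solution to a Hele-Shaw type tumor growth model, J. Differential Equations 440 (2025), 113433.
\bibitem{FSSW} B. Fiedler, B. Sandstede, A. Scheel, C. Wulff, Bifurcation from relative equilibria of noncompact group actions: skew products, meanders, and drifts, Doc. Math. 1 (1996), 479--505.
\bibitem{FF} M. A. Fontelos, A. Friedman, Symmetry-breaking bifurcations of free boundary problems in three dimensions, Asymptot. Anal. 35 (2003), 187--206.
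\bibitem{FH} A. Friedman, B. Hu, Stability and instability of Liapunov--Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, Trans. Amer. Math. Soc. 360 (2008), 5291--5342.
\bibitem{FL} A. Friedman, K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015), 7636--7661.
\bibitem{FR} A. Friedman, F. Reitich, Symmetry-breaking bifurcation of analytic solutions to free boundary problems: an application to a model of tumor growth, Trans. Amer. Math. Soc. 353 (2001), 1587--1634.
\bibitem{GSS} M. Golubitsky, I. Stewart, D. G. Schaeffer, Singularities and Groups in Bifurcation Theory, Vol. II, Springer, 1988.
\bibitem{Gr} H. P. Greenspan, Models for the growth of a solid tumor by diffusion, Stud. Appl. Math. 51 (1972), 317--340.
\bibitem{Hao} W. Hao, J. D. Hauenstein, B. Hu, Y. Liu, A. J. Sommese, Y.-T. Zhang, Bifurcation for a free boundary problem modeling the growth of a tumor with a necrotic core, Nonlinear Anal. Real World Appl. 13 (2012), 694--709.
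\bibitem{HZH} Y. Huang, Z. Zhang, B. Hu, Bifurcation for a free-boundary tumor model with angiogenesis, Nonlinear Anal. Real World Appl. 35 (2017), 483--502.
\bibitem{Kr} M. Krupa, Bifurcations of relative equilibria, SIAM J. Math. Anal. 21 (1990), 1453--1486.
\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.
\bibitem{Lu} M.-J. Lu, W. Hao, B. Hu, S. Li, Bifurcation analysis of a free boundary model of vascular tumor growth with a necrotic core and chemotaxis, arXiv:2212.06389.
\bibitem{NIST} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.
\bibitem{PX} H. Pan, R. Xing, Symmetry-breaking bifurcations for free boundary problems modeling tumor growth, Topol. Methods Nonlinear Anal. 60 (2022), 387--412.
\bibitem{SHW} H. Song, B. Hu, Z. Wang, Stationary solutions of a free boundary problem modeling the growth of vascular tumors with a necrotic core, arXiv:1909.08781.
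\bibitem{Wu} J. Wu, Bifurcation for a free boundary problem modeling the growth of necrotic multilayered tumors, Discrete Contin. Dyn. Syst. 39 (2019), 3399--3411.
\bibitem{ZS} X. E. Zhao, J. Shi, On determination of the bifurcation type for a free boundary problem modeling tumor growth, arXiv:2502.15065.
\end{thebibliography}

\end{document}
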